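\documentclass[11pt,a4paper,twoside]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\def\NN{{\mathbb N}} \def\ZZ{{\mathbb Z}} \def\QQ{{\mathbb Q}} \def\RR{{\mathbb R}}
\def\cO{{\cal O}}
\def\Core{\mathrm{Core}} \def\Stab{\mathrm{Stab}}
\setlist{topsep=\parsep,itemsep=0cm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A classification of the plug decompositions\\ of Anosov flows in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
B\'eguin, Bonatti and Yu proved that a closed orientable three-manifold carrying an Anosov vector field $X$, other than a suspension, can be cut along transverse tori into plugs which isolate the basic sets of the core of $X$. Such a fine plug decomposition is in general not unique. We determine all of them. To this end we attach to $X$ a finite train track whose integer weights are coordinates for the closed surfaces transverse to $X$, up to isotopy along the flow. We then show that:
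\begin{itemize}
\item[--] the core is isolated by a canonical plug decomposition, which is natural under topological equivalences and finite coverings. It has a canonical fine refinement once the basic sets are numbered, and in general the numbering cannot be avoided;
\item[--] there are finitely many fine plug decompositions up to global topological equivalence if and only if no loop in a transverse torus has non-zero intersection number with another transverse torus. This answers a question of B\'eguin, Bonatti and Yu;
\item[--] every transversely oriented train track admitting a positive weight comes from a transitive Anosov vector field.
\end{itemize}
\end{abstract}

\section{Introduction}

A non-singular vector field $X$ on a closed manifold $M$ is \emph{Anosov} if its flow $(X^t)$ preserves a splitting $TM=E^s\oplus\RR X\oplus E^u$, contracts $E^s$ uniformly and expands $E^u$ uniformly. In dimension three, tori transverse to $X$ serve both to build such vector fields and to take them apart. Here are some of the known results.
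\begin{itemize}
\item The examples of Franks and Williams \cite{FW} and of Bonatti and Langevin \cite{BL} are obtained by gluing along transverse tori. B\'eguin, Bonatti and Yu made this into a general method, and found a transitive example with infinitely many non-isotopic transverse tori \cite{BBY17}.
\item Transverse tori are incompressible \cite{Br,Fe95}. Barbot and Fenley described each of them by a chain of lozenges in the orbit space \cite{Ba95b,Fe95}, and used such chains to describe periodic Seifert pieces \cite{BF13,BF15}. Barthelm\'e and Paulet recently used their combinatorics to compare gluings \cite{BP}.
\item Following work of Mosher \cite{Mo}, Marty studied closed transverse hypersurfaces of general flows, one cohomology class at a time \cite{Ma2}. For a transitive Anosov flow, he proved that each class contains finitely many of them up to isotopy along the flow \cite{Ma3}.
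\end{itemize}

\emph{Throughout the paper, $M$ is a closed connected orientable three-manifold, and $X$ is an Anosov vector field on $M$ which is not topologically equivalent to a suspension.}

\begin{definition}
A \emph{transverse surface} is a closed embedded surface $S$ transverse to $X$, possibly empty or disconnected. Its components are tori. The components of $M$ cut along $S$ are called \emph{plugs}, and form the \emph{plug decomposition} defined by $S$. The \emph{core} $\Core(X)$ is the set of points which lie on no transverse torus.
\end{definition}

Our starting point is the main theorem of \cite{BBY16}.

\begin{theorem}[B\'eguin, Bonatti, Yu]
\label{t.BBY}
The core of $X$ is a disjoint union of finitely many basic sets $\Lambda_1,\dots,\Lambda_m$. There is a plug decomposition $V_1,\dots,V_m$ in which the maximal invariant set of $V_i$ is $\Lambda_i$.
\end{theorem}

A decomposition of this kind, or the surface which defines it, is called \emph{fine}. Fine decompositions can be compared in several ways.

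\begin{definition}
Two plug decompositions, defined by surfaces $S$ and $S'$, are:
\begin{enumerate}
\item \emph{piecewise topologically equivalent} if their plugs can be paired so that paired plugs are topologically equivalent;
\item \emph{globally topologically equivalent} if $S$ is sent to $S'$ by a homeomorphism of $M$ which maps oriented orbits to oriented orbits;
\item \emph{flow isotopy equivalent} if this homeomorphism has the form $x\mapsto X^{\theta(x)}(x)$, with $\theta$ continuous. We then say that $S$ and $S'$ are \emph{flow isotopic}.
\end{enumerate}
\end{definition}

It is shown in \cite{BBY16} that the fine decompositions of $X$ form finitely many classes for the first relation, and may form infinitely many for the third. The same paper asks the following questions, and answers the first one only for the weaker notions of equivalence.

\begin{problem}
\label{p.problem}
Does $X$ have a canonical plug decomposition? Can it have infinitely many fine plug decompositions up to global topological equivalence?
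\end{problem}

We answer both questions by replacing the existence statement of Theorem~\ref{t.BBY} with a classification. This needs some vocabulary.

\begin{definition}
A \emph{train track} is a finite graph $\tau$ whose vertices (\emph{switches}) have valence two or three. Its edges are called \emph{branches}. Our tracks are always transversely oriented: the three half-edges at a trivalent switch are called \emph{large}, \emph{lower} and \emph{upper}. A \emph{weight} is a function $w$ from the branches to $\NN=\{0,1,\dots\}$ which agrees on both sides of a bivalent switch and satisfies $w(\text{large})=w(\text{lower})+w(\text{upper})$. It is \emph{positive} if it never vanishes.
\end{definition}

Thicken $\tau$ into a compact surface $\Sigma$, using for each branch a rectangle foliated by vertical segments oriented upwards, the \emph{ties}. At a trivalent switch, the end of the large rectangle is divided into three intervals. The bottom and top ones are glued to the lower and upper rectangles, and the middle one, the \emph{cusp}, stays in $\partial\Sigma$.

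A weight $w$ defines a multicurve $C(w)\subset\Sigma$ transverse to the ties, with $w(b)$ strands in the rectangle of $b$. Up to isotopy along the ties, every multicurve transverse to the ties comes from a unique weight. A \emph{curve} of $\tau$ is a connected multicurve of this kind. Two curves are \emph{parallel} if they have the same weight, and a multicurve is \emph{reduced} if it has no two parallel components. When $w$ is positive, the gaps between adjacent strands of $C(w)$ form annuli bounded by parallel curves, and bands leading from one cusp to another. We call these bands \emph{corridors}.

In Section~\ref{s.track} we attach a train track $\tau(X)$ to $X$, without making any choice. Its branches are the separatrices of periodic orbits of the core which are disjoint from the core, together with the lozenges adjacent to them. Each cusp is \emph{labelled} by one of the sets $\Lambda_i$, and some curves parallel to $\partial\Sigma$ are grouped into pairs of \emph{twins}. A weight $w$ is \emph{balanced} if any two twins occur equally often in $C(w)$. Counting the closed curves in which a transverse surface $S$ meets each separatrix gives a balanced weight $w_S$.

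\begin{theorem}
\label{t.main}
\leavevmode
\begin{enumerate}
\item The map $S\mapsto w_S$ is a bijection from the flow isotopy classes of transverse surfaces to the balanced weights of $\tau(X)$. The components of $S$ correspond to those of $C(w_S)$, a pair of twins counting for one torus.
\item The orbits which miss $S$ are exactly those of $\Core(X)$ if and only if $w_S$ is positive.
\item The surface $S$ is fine if and only if $w_S$ is positive, $C(w_S)$ is reduced, and each corridor joins two cusps with the same label.
\end{enumerate}
\end{theorem}

The first consequence is a decomposition which is canonical for the strongest of the three relations.

\begin{theorem}
\label{t.canonical}
One can attach to every $X$ a transverse surface $S_X$, well defined up to flow isotopy, with the following properties.
\begin{enumerate}
\item The maximal invariant set of each plug of $S_X$ is a non-empty union of sets $\Lambda_i$.
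\item Let $f:M'\to M$ be a homeomorphism, or more generally a connected finite covering, which maps the oriented orbits of an Anosov vector field $X'$ onto those of $X$. Then $f^{-1}(S_X)$ is flow isotopic to $S_{X'}$.
\item Each numbering of the sets $\Lambda_i$ determines, up to flow isotopy, a fine surface containing $S_X$. It is preserved by the topological equivalences which respect the numberings.
\end{enumerate}
\end{theorem}

The second consequence says exactly when the fine decomposition is unique, and when there are finitely many. Let $\widehat\Sigma$ be the closed surface obtained by capping off with discs the thickening $\Sigma$ of $\tau(X)$.

\begin{theorem}
\label{t.finite}
The following conditions are equivalent:
\begin{enumerate}
\item $X$ has finitely many fine plug decompositions up to global topological equivalence;
\item $X$ has finitely many fine plug decompositions up to flow isotopy equivalence;
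\item $X$ has finitely many transverse tori up to flow isotopy;
\item for all transverse tori $T,T'$, every loop in $T$ has algebraic intersection number $0$ with $T'$;
\item each component of $\widehat\Sigma$ is a sphere, a projective plane, or a Klein bottle which no curve of $\tau(X)$ cuts into two M\"obius bands.
\end{enumerate}
The fine plug decomposition is unique up to flow isotopy equivalence if and only if some transverse surface contains a representative of every flow isotopy class of transverse tori.
\end{theorem}

The example in the last section of \cite{BBY16} violates condition~2. Hence:

\begin{corollary}
There is a transitive Anosov vector field with infinitely many fine plug decompositions, no two of which are globally topologically equivalent.
\end{corollary}

The remaining results show that these statements are sharp. By Theorems~\ref{t.BBY} and~\ref{t.main}, the track $\tau(X)$ has a positive weight. This is the only restriction on it.

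\begin{theorem}
\label{t.realization}
Every non-empty train track admitting a positive weight is, up to bivalent switches, the track $\tau(X)$ of a transitive Anosov vector field.
\end{theorem}

\begin{example}
Take the track with two trivalent switches and three branches whose thickening is a one-holed torus. Its weights are the pairs $(p,q)\in\NN^2$, and $C(p,q)$ consists of $\gcd(p,q)$ parallel curves. For a vector field realizing it, the transverse tori are indexed by $p/q\in\QQ_{\geq0}\cup\{\infty\}$, and two tori of different indices always intersect. The core is a single basic set, because $\partial\Sigma$ is connected (Lemma~\ref{l.complement}). Each torus with $pq\neq0$ is fine by itself. The other two belong to no fine surface. So a plug decomposition cannot always be refined into a fine one.
\end{example}

Finally, the numbering in Theorem~\ref{t.canonical} is necessary, and the finiteness theorem of \cite{BBY16} for piecewise equivalence cannot be improved to uniqueness, or to any uniform bound.

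\begin{proposition}
\label{p.sharp}
\leavevmode
\begin{enumerate}
\item There is an Anosov vector field invariant under an involution which preserves no flow isotopy class of fine plug decompositions.
\item For every $n$, there is a transitive Anosov vector field with more than $n$ fine plug decompositions up to piecewise topological equivalence.
\end{enumerate}
\end{proposition}

The description of a single torus by a chain of lozenges is due to Barbot and Fenley, and the uniqueness part of Theorem~\ref{t.main} for a single torus is essentially contained in their work. For their totally periodic flows, $\tau(X)$ is obtained from the graphs of their spines by blowing up the vertices (Section~\ref{s.examples}). The idea of producing transverse tori from curves on a surface comes from the examples of \cite{BBY16,BBY17}. What we add is that, for an arbitrary $X$, one finite track accounts for all transverse surfaces and shows how they separate the core. We do not determine which automorphisms of $\tau(X)$ are induced by topological equivalences, nor which systems of labels and twins occur.

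\section{The train track of an Anosov vector field}
\label{s.track}

In this section we define $\tau(X)$ and $w_S$. We first recall some facts on the orbit space; a general reference is \cite{BM}.

The orbits of the lift of $X$ to the universal cover $\widetilde M$ form a plane $\cO$, which carries a stable and an unstable foliation \cite{Ba95a,Fe94}. We write $\widetilde M=\cO\times\RR$, the flow acting by translation. The torsion-free group $\pi=\pi_1(M)$ acts on $\cO$ and preserves its orientation. Stabilizers of points are trivial or cyclic.

A \emph{lozenge} is an open subset of $\cO$ on which the two foliations form a product, and whose closure is a rectangle with two opposite vertices removed. Its frontier consists of two points, the \emph{corners}, and of four half-leaves, the \emph{sides}: a stable and an unstable one at each corner. A quadrant at a point $x$ contains at most one lozenge with corner $x$. A non-trivial element of $\pi$ which fixes both corners translates the two corresponding orbits in opposite directions.

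A \emph{sheet} of a transverse surface $S$ is a component $P$ of its preimage in $\widetilde M$. By incompressibility, $P$ is a plane and $\Stab(P)\cong\ZZ^2$. It separates $\widetilde M$ into a past and a future, so each orbit crosses it at most once. Thus $P$ projects homeomorphically onto an open set $\Omega(P)\subset\cO$, its \emph{trace}.

The weak stable and unstable foliations induce two foliations on a transverse torus $T$. A \emph{slope} of $T$ is the unoriented isotopy class of a closed leaf of either foliation. We use the following result (\cite{Ba95b,Fe95}; see also \cite[Proposition~5.3.5]{BM}, and \cite{BF13} for the scalloped case).

\begin{theorem}[Barbot, Fenley]
\label{t.trace}
Let $P$ be a sheet of a transverse torus $T$.
\begin{enumerate}
\item Each of the two foliations of $T$ has a finite, non-zero number of closed leaves. The closed leaves of a given slope, stable or unstable, are pairwise disjoint.
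\item The lifts of the closed leaves of a given slope cut $P$ into a bi-infinite sequence of strips. Each strip projects onto a lozenge, whose corners are fixed by the elements of $\Stab(P)$ representing the slope. The two lines which bound the strip project onto two sides with different corners.
\end{enumerate}
\end{theorem}

This sequence of lozenges and common sides is a \emph{chain} of $P$, and we say that $P$ \emph{passes through} its members. Closed leaves of different slopes intersect, so they belong to different foliations. Hence $T$ has one slope or two. In the second case, one chain has only stable common sides, the other has only unstable ones, and $T$ is called \emph{scalloped}. Conversely, by item~1, a torus is scalloped as soon as all the common sides of one of its chains have the same type.

A \emph{separatrix} of a periodic orbit $\gamma$ is a component of $W^s(\gamma)\setminus\gamma$ or of $W^u(\gamma)\setminus\gamma$. We call it \emph{free} if $\gamma$ lies in the core and the separatrix is disjoint from the core.

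\begin{lemma}
\label{l.free}
Let $S$ be a transverse surface.
\begin{enumerate}
\item Every closed leaf of $S$ lies in a free separatrix.
\item If $S$ meets all the orbits of a free separatrix $e$, then $e$ contains a closed leaf of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{t.trace}, a closed leaf lies in a separatrix of a periodic orbit $\gamma$ and meets all the orbits of this separatrix, which is therefore disjoint from the core. Moreover $\gamma$ lifts to a corner of a lozenge, so a positive power of $\gamma$ is freely homotopic to a negative power of a periodic orbit. All the intersections of an orbit with a transverse torus are positive. Hence $\gamma$ meets no transverse torus, and item~1 follows.

For item~2, suppose that $e$ is stable, and write $e=\mathbb S^1\times\RR$ with the flow acting by translation. Since $S$ misses the periodic orbit, the closed set $S\cap e$ is bounded above. So each orbit of $e$ has a last intersection time with $S$. This time is upper semi-continuous because $S\cap e$ is closed, and lower semi-continuous by transversality. Its graph is a closed leaf.
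\end{proof}

Apply item~2 to a fine surface. We find that there are finitely many free separatrices, and that they are exactly the separatrices containing a closed leaf of some transverse torus. Call a half-leaf of $\cO$ \emph{free} if it corresponds to a lift of a free separatrix. By Theorem~\ref{t.trace}, a free half-leaf is the common side of two lozenges, each of which also has a free side at its other corner.

Let $\widetilde\tau$ be the graph whose branches are the free half-leaves and the lozenges having a free side. It has one switch for each pair $(L,x)$, where $L$ is such a lozenge and $x$ is a corner of $L$. This switch joins $L$ to its free sides at $x$. If there are two of them, then $L$ is large, the stable side is lower, and the unstable side is upper.

An element of $\pi$ preserving $L$ cannot exchange the corners, since its square would translate both orbits in the same direction. So $\Stab(L)$ is cyclic and preserves each side. Conversely, an element preserving a side preserves the four quadrants at its corner, since it preserves the orientation, and so it preserves $L$. Adjacent branches thus have the same stabilizer, and $\widetilde\tau\to\widetilde\tau/\pi$ is a covering.

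\begin{definition}
The \emph{train track of $X$} is $\tau(X):=\widetilde\tau/\pi$. The cusp at a trivalent switch $(L,x)$ has label $i$ if $x$ is a lift of an orbit of $\Lambda_i$.
\end{definition}

To a sheet $P$ we associate its \emph{height} $t_P:\cO\to[-\infty,+\infty]$, defined by the condition that the future of $P$ is $\{t>t_P(z)\}$ and its past is $\{t<t_P(z)\}$. These two sets are open, so $t_P$ is continuous. It is finite exactly on $\Omega(P)$. For two sheets of the same surface, write $P<Q$ if some orbit crosses $P$ and later $Q$. Then $Q$ lies in the future of $P$, and $P$ in the past of $Q$, so $t_P<t_Q$ on $\Omega(P)\cup\Omega(Q)$.

We will repeatedly use the following observation: \emph{an element of $\pi$ which preserves a finite, totally ordered set of sheets fixes each of them.}

\begin{lemma}
\label{l.height}
Let $z\notin\Omega(P)$. If the stable leaf of $z$ meets $\Omega(P)$, then $t_P(z)=-\infty$. If the unstable leaf does, then $t_P(z)=+\infty$. The intersection of $\Omega(P)$ with any leaf is connected.
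\end{lemma}

\begin{proof}
Shortly after crossing $P$, an orbit stays in the future of $P$ at a distance bounded away from zero. So any orbit forward asymptotic to it enters the future of $P$. This gives the first assertion, and the second is symmetric. Now suppose that $z\notin\Omega(P)$ lies between two points of $\Omega(P)$ on one leaf. The other leaf through $z$ separates these points, so it meets the connected set $\Omega(P)$. The first two assertions then contradict each other.
\end{proof}

Let $S$ be a transverse surface and $b$ a branch of $\widetilde\tau$. Since $S$ has finitely many closed leaves, the sheets of $S$ passing through $b$ form finitely many orbits under the cyclic group $\Stab(b)$. These orbits are finite by Theorem~\ref{t.trace}. So the sheets through $b$ form a finite totally ordered set, and $\Stab(b)$ fixes each of them. Let $w_S(b)$ be their number. For a separatrix, this is the number of closed leaves of $S$ which it contains.

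A sheet passing through a lozenge $L$ passes through exactly one side at each corner $x$. Hence $w_S$ is a weight of $\tau(X)$. It is clearly invariant under flow isotopy. If $P$ passes through the stable side at $x$ and $Q$ through the unstable one, then $t_P(x)=-\infty$ and $t_Q(x)=+\infty$ by Lemma~\ref{l.height}. Comparing heights at points of $L$ near $x$, we get $P<Q$. So at each switch the sheets connect up in the same way as the strands of $C(w_S)$. In other words:
\begin{itemize}
\item[$(*)$] the chains of the sheets of $S$ are the lifts to $\widetilde\tau$ of the components of $C(w_S)$, and the order of the sheets through a branch is the order of the strands.
\end{itemize}
A transverse torus therefore defines one curve of $\tau(X)$, or two if it is scalloped. The two curves of a scalloped torus are called \emph{twins}. The \emph{stable twin} is the one whose separatrices are stable.

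Two sheets, possibly of different surfaces, are \emph{parallel} if they have a chain in common.

\begin{lemma}
\label{l.parallel}
Two sheets are parallel if and only if they have the same trace and the same stabilizer. They then have the same chains.
\end{lemma}

\begin{proof}
A chain of $P$ determines $\Omega(P)$. Its stabilizer contains $\Stab(P)$ and permutes the finitely many sheets of the same torus which have this chain, so it equals $\Stab(P)$. Conversely, the trace and the stabilizer determine the two foliations of the torus $\Omega(P)/\Stab(P)$, hence all the chains.
\end{proof}

In particular, a curve has at most one twin, and $w_S$ is balanced. By $(*)$, the multicurve $C(w_S)$ is reduced if and only if $S$ has no two parallel sheets.

\begin{lemma}
\label{l.twins}
If $w$ is positive, then $C(w)$ contains every twin. A copy of each stable (resp.\ unstable) twin is formed by the lowest (resp.\ highest) strands of the branches which it follows.
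\end{lemma}

\begin{proof}
A stable twin never uses an upper half-edge. At a trivalent switch, the lowest strand of the large branch continues into the lowest strand of the lower branch, since the latter has positive weight. The unstable case is symmetric.
\end{proof}

\begin{lemma}
\label{l.between}
Let $P_1<Q<P_2$ be sheets of a transverse surface. If $P_1$ and $P_2$ pass through a branch $b$, then so does $Q$.
\end{lemma}

\begin{proof}
We have $t_{P_1}<t_Q<t_{P_2}$ on $b$, so $b\subset\Omega(Q)$. The sheets between $P_1$ and $P_2$ all cross one compact orbit segment. They are thus finite in number, and $\Stab(b)$ fixes $Q$. If $b$ is a half-leaf, it therefore covers a closed leaf, and $Q$ passes through $b$.

If $b$ is a lozenge, then $\Omega(Q)\neq b$, because $\Stab(b)$ is cyclic. So $\Omega(Q)$ meets the frontier of $b$. The corners come from the core, hence $\Omega(Q)$ meets a side $\sigma$. By Lemma~\ref{l.height}, the intersection is an interval. It is invariant under $\Stab(b)$, so it is all of $\sigma$. As before $Q$ passes through $\sigma$, and hence through the two adjacent lozenges, one of which is $b$.
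\end{proof}

It follows that the sheets of $S$ lying between two parallel sheets are parallel to them. Two consecutive parallel sheets bound a region which every orbit leaves in finite time. So, if $C(w_S)$ is not reduced, some plug has empty maximal invariant set, and $S$ is not fine.

\section{Plug decompositions up to flow isotopy equivalence}

This section contains the proof of Theorem~\ref{t.main}. It has three steps:
\begin{enumerate}
\item two surfaces with the same weight are joined by interpolating the heights of their sheets (Proposition~\ref{p.injective});
\item pinching one fine surface along the flow produces a circle bundle $N\subset M$ over $\Sigma$, in which all weights are realized (Proposition~\ref{p.bundle});
\item distinct sets $\Lambda_i$ lie in distinct components of $M\setminus N$, which can be read on $\partial\Sigma$ (Lemma~\ref{l.complement}).
\end{enumerate}

\begin{proposition}
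\label{p.injective}
If $w_S=w_{S'}$, then $S$ and $S'$ are flow isotopic.
\end{proposition}

\begin{proof}
By $(*)$, each class of parallel sheets contains as many sheets of $S$ as of $S'$. Matching them in increasing order gives a $\pi$-equivariant bijection $P\mapsto P'$ with $\Omega(P')=\Omega(P)$. The time $t_{P'}-t_P$ needed to flow from $P$ to $P'$ descends to a $C^1$ function $\theta$ on $S$. Let $K=\max|\theta|$.

We claim that $P<Q$ implies $P'<Q'$. Otherwise $Q'<P'$, and so $0<t_Q-t_P<2K$ on $\Omega(P)\cap\Omega(Q)$. By continuity of the heights, this intersection is closed in both traces. Hence $\Omega(P)=\Omega(Q)$. The sheets $R$ of $S$ with this trace and with $|t_R-t_P|<2K$ on it form a finite totally ordered set, invariant under $\Stab(P)$. So $\Stab(P)\subset\Stab(Q)$, and equality holds by symmetry. By Lemma~\ref{l.parallel}, $P$ and $Q$ are parallel. But parallel sheets were matched in order, a contradiction.

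By the claim, $x\mapsto X^{r\theta(x)}(x)$ is injective on $S$ for each $r\in[0,1]$. It is also an immersion transverse to $X$. The velocity of this isotopy is a multiple of $X$. Extending it to a time-dependent multiple of $X$ on $M$ and integrating, we get a flow isotopy from $S$ to $S'$.
\end{proof}

Let $S_0$ be a transverse surface such that $w_{S_0}$ is positive and $C(w_{S_0})$ is reduced. Fine surfaces have these properties, by Lemma~\ref{l.free} and the end of the previous section. Let $S_1$ be obtained by replacing each scalloped component of $S_0$ with two nearby copies, an earlier one and a later one.

\begin{proposition}
\label{p.bundle}
There are a compact neighborhood $N$ of $S_1$ and a circle bundle $q:N\to\Sigma$ which maps each maximal orbit segment of $N$ homeomorphically onto a tie, with $S_1=q^{-1}(C(w_{S_0}))$. For every weight $w$, the surface $q^{-1}(C(w))$ can be isotoped along these segments to a transverse surface $S(w)$. The component of $S(w)$ lying over a curve $c$ has $c$ as one of its curves.
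\end{proposition}

\begin{proof}
Assign one chain to each sheet of $S_1$: the stable chain for a later copy, the unstable chain for an earlier copy, and the unique chain in all other cases. The assigned chains form the lift of $C(w_{S_0})$.

Let $P_1<\dots<P_k$ be the sheets whose assigned chain contains a branch $b$. \emph{No other sheet of $S_1$ lies between $P_1$ and $P_k$.} Indeed, by Lemma~\ref{l.between}, such a sheet would have $b$ in its unassigned chain. If it belongs to an earlier copy, this chain is stable. Then the corresponding sheet of the later copy is $P_1$, by Lemma~\ref{l.twins} and because $C(w_{S_0})$ is reduced. So our sheet lies below $P_1$. The case of a later copy is symmetric.

For each lozenge branch $L$, choose equivariantly a compact essential subannulus $B_L$ of the open annulus $L/\Stab(L)$. For a free half-leaf $e$ adjacent to $L$ and $L'$, let $B_e$ be the compact annulus lying between $B_L$ and $B_{L'}$ in $(L\cup e\cup L')/\Stab(e)$. Let $\widetilde B_b\subset\cO$ be the preimage of $B_b$. For a small $\epsilon>0$, the \emph{box} of $b$ is
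$$N_b=\bigl\{(z,t)\;:\;z\in\widetilde B_b,\ \ t_{P_1}(z)-\epsilon\leq t\leq t_{P_k}(z)+\epsilon\bigr\}\big/\Stab(b).$$
It is the product of a circle and a rectangle.

The parts of $P_1,\dots,P_k$ over $\widetilde B_b$ project to annuli in $S_1$. As $b$ runs through the branches of $\tau(X)$, these annuli tile $S_1$. The box $N_b$ consists of the $\epsilon$-collars of its tiles, and of the orbit segments leading from the first $k-1$ tiles to their first return to $S_1$. Hence the boxes map into $M$ with disjoint and embedded interiors. By $(*)$, they meet along their vertical sides exactly as the rectangles of $\Sigma$ do. Their union $N$ is the required bundle.

To obtain $S(w)$, place $w(b)$ disjoint graphs over $B_b$ in each box, so that they match in a $C^1$ way along the vertical sides. Graphs are transverse to $X$. The torus over a curve $c$ has a closed leaf in each separatrix followed by $c$, and all these leaves are isotopic to the fiber of $q$. So its chains for this slope are the lifts of $c$.
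\end{proof}

Every point of $N$ is on an orbit which meets $S_1$, so $N$ is disjoint from the core. When $w$ is positive, the description of $\Sigma\setminus C(w)$ in the introduction shows that:
\begin{itemize}
\item[$(**)$] apart from products between tori lying over parallel curves, the plugs of $S(w)$ are obtained by joining the components of $M\setminus N$, with collars added, through the preimages of the corridors.
\end{itemize}

\begin{lemma}
\label{l.complement}
Suppose that $S_0$ is fine. The components of $M\setminus N$ are then the product regions between the two copies of each scalloped torus, and $m$ further regions $U_1,\dots,U_m$ with $\Lambda_i\subset U_i$.

Let $\beta$ be a component of $\partial\Sigma$. If $\beta$ runs along the top of a stable separatrix, or the bottom of an unstable separatrix, of an orbit of $\Lambda_i$, then $q^{-1}(\beta)\subset\partial U_i$. If there is no such $i$, then $q^{-1}(\beta)$ bounds one of the product regions.
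\end{lemma}

\begin{proof}
Let $e$ be a free stable separatrix of an orbit $\gamma$, and let $\ell$ be the last closed leaf of $S_1$ in $e$. It belongs to an assigned chain, since an earlier copy is followed by the later one. Between $\ell$ and $\gamma$, the set $S_1\cap e$ is compact, so it is a union of closed leaves, and therefore empty. Hence the forward orbits of $\ell$ leave through the top of $N_e$ and converge to $\gamma$ without returning to $N$. So the component of $M\setminus N$ above $N_e$ contains $\gamma$. The symmetric statement holds for unstable separatrices.

A cusp is on the same component of $\partial\Sigma$ as the top of the lower branch of its switch. Thus a cusp with label $i$ is adjacent to the component $U_i$ of $M\setminus N$ which contains the connected set $\Lambda_i$. Now apply $(**)$ to $S_1$. Its plugs are the products between two copies, and one plug for each $\Lambda_i$. In the plug of $\Lambda_i$, all the corridors have both ends on $U_i$. Since the plug is connected, it contains no other component of $M\setminus N$.

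It remains to consider a component $\beta$ for which there is no $i$. It has no cusp, so it consists, say, only of tops of rectangles. The highest strands of $C(w_{S_0})$ along $\beta$ form a curve with only unstable separatrices. This curve is an unstable twin, so the torus of $S_1$ over it is an earlier copy, and the region above is a product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Build $N$ from a fine surface $S_0$. Injectivity in item~1 is Proposition~\ref{p.injective}, and the statement on components is $(*)$. Let $w$ be balanced. Remove from $S(w)$ the components lying over unstable twins, and call the result $S$. Each torus over a stable twin contributes both twins to $w_S$, by Lemma~\ref{l.parallel}. Hence $w_S=w$, which proves item~1. Note that $S$ and $S(w)$ meet the same orbits, because parallel sheets have the same trace.

If $w$ is positive, then $S(w)$ meets every maximal orbit segment of $N$. So it meets every orbit which meets $S_0$, that is, every orbit outside the core. Conversely, a surface meeting all these orbits has positive weight on each separatrix by Lemma~\ref{l.free}, and hence on each lozenge. This is item~2.

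For item~3, we already know that a fine surface has a positive weight and a reduced multicurve. Suppose that $w$ has these two properties. By $(**)$ and Lemma~\ref{l.complement}, each plug of $S(w)$ is either a product between the tori over two twins, or a union of regions $U_i$ joined through corridors. Passing from $S(w)$ to $S$ absorbs each product into a neighboring plug. So every plug of $S$ contains some $\Lambda_i$, and two of these sets are in the same plug if and only if their labels are linked by a sequence of corridors. Together with item~2, this gives item~3.
\end{proof}

\section{Existence of a canonical plug decomposition}

We now prove Theorem~\ref{t.canonical}. The first task is to check that $\tau(X)$ is natural.

\begin{lemma}
\label{l.natural}
Let $f:M'\to M$ be as in Theorem~\ref{t.canonical}, and let $S$ be a transverse surface of $X$. Then $f^{-1}(S)$ is flow isotopic to a transverse surface of $X'$, and $\Core(X')=f^{-1}(\Core(X))$. The map $f$ induces a finite covering $\tau(X')\to\tau(X)$, which pulls $w_S$ back to the weight of $f^{-1}(S)$.
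\end{lemma}

\begin{proof}
It suffices to treat homeomorphisms and smooth coverings with $X'=f^*X$.

For a homeomorphism we use a classical smoothing argument (compare \cite{Sch}). The topological surface $f^{-1}(S)$ has a flow collar. The time coordinate of this collar is continuous and has derivative $1$ along $X'$. Mollifying it in flow boxes and using a partition of unity, we get a uniformly close $C^1$ function $u$ with $X'u>0$. The surface $u^{-1}(0)$ is transverse, and is a graph over $f^{-1}(S)$ in the collar. Applying this to $f$ and to $f^{-1}$, we see that the cores correspond.

For a smooth covering, transverse surfaces lift. Conversely, let $T'\subset M'$ be a transverse torus. Choose a $C^1$ map $g':M'\to\RR/\ZZ$ which vanishes outside an open flow collar of $T'$ and satisfies $X'g'>0$ in this collar. Put $g(x)=\sum_{f(y)=x}g'(y)$. Then $Xg>0$ on $f(T')$, and also wherever $g\neq0$. So the non-zero levels of $g$ are transverse surfaces, and every orbit through $f(T')$ meets one of them. Again the cores correspond.

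In both cases, $f$ identifies the orbit spaces, their foliations and their free half-leaves. It therefore identifies the graphs $\widetilde\tau$, and the last assertion follows.
\end{proof}

By Lemma~\ref{l.twins}, a reduced multicurve with positive weight is balanced. So, for any positive weight $w$, keeping one curve in each parallel family of $C(w)$ defines a flow isotopy class of transverse surfaces. We denote it by $[w]$. It does not change when $w$ is rescaled on a component of $\tau(X)$.

Label a component $\beta$ of $\partial\Sigma$ by $i$ if $q^{-1}(\beta)\subset\partial U_i$, and by $0$ otherwise. By Lemma~\ref{l.complement}, these labels extend those of the cusps and depend only on $X$ and on the numbering of the $\Lambda_i$. Let $\lambda^-(b)$ and $\lambda^+(b)$ be the labels of the bottom and the top of the rectangle of a branch $b$.

\begin{lemma}
\label{l.refine}
Let $v$ be a positive weight, and let $w=(m+1)v+\lambda^+-\lambda^-$. Then $w$ is a positive weight, $C(w)$ contains $C(v)$, and $[w]$ is fine.
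\end{lemma}

\begin{proof}
The function $\lambda^+-\lambda^-$ satisfies the switch conditions and is at least $-m$, so $w$ is a positive weight. Since $w\equiv\lambda^+-\lambda^-$ modulo $m+1$, there is a locally constant function $\Sigma\setminus C(w)\to\ZZ/(m+1)\ZZ$ which equals the label on $\partial\Sigma$ and increases by $1$ across each strand. Hence the two ends of a corridor have the same label. Deleting parallel curves does not affect the corridors, so $[w]$ is fine by Theorem~\ref{t.main}. The curves across which the function passes from $m$ to $0$ have $v(b)$ strands in each branch $b$. They form $C(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.canonical}]
Consider the following random walk on the oriented branches of $\tau(X)$. A train which reaches a trivalent switch by the large half-edge takes the lower or the upper one with probability $1/2$ each. If it arrives by one of these two, it takes the large one. At a bivalent switch it goes straight on.

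Since $\tau(X)$ has a positive weight, every transition is made by some oriented curve. So all states are recurrent. Each component of $\tau(X)$ gives either one communicating class, or two classes exchanged by reversal of orientation. Each class has a unique stationary probability, which is positive and rational. Let $\mu$ be the sum of these probabilities, and let $v(b)$ be the total $\mu$-mass of the two orientations of $b$.

By stationarity, the mass which enters a switch from one side leaves it on the other side. So $v$ satisfies the switch conditions. Clear denominators and set $S_X:=[v]$. Item~1 follows from Theorem~\ref{t.main} and the last paragraph of its proof.

Let $f$ be as in item~2. The pull-back of $\mu$ to $\tau(X')$ is stationary. On each communicating class, it is the stationary probability multiplied by the degree with which this class covers its image. Two classes exchanged by reversal have the same degree. So, on each component of $\tau(X')$, the pull-back of $v$ is proportional to the weight attached to $X'$. Moreover, having no two parallel sheets is a property of the universal cover, so reduced multicurves lift to reduced multicurves. Hence $f^{-1}(S_X)$ and $S_{X'}$ have the same weight, and they are flow isotopic.

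Item~3 is Lemma~\ref{l.refine} applied to the weight of $S_X$.
\end{proof}

\begin{remark}
The surface $S_X$ also exists when $M$ is not orientable, provided that the lift $X'$ to the orientation cover is not a suspension. Let $\iota$ be the deck involution, and apply the proof of Proposition~\ref{p.injective} to $S_{X'}$ and $\iota(S_{X'})$. The surface obtained for $r=1/2$ is $\iota$-invariant. It descends to a union of transverse tori and Klein bottles in $M$.
\end{remark}

\section{Fine plug decompositions up to global topological equivalence}

This section is devoted to Theorem~\ref{t.finite}. The track $\tau(X)$ defines a cell decomposition of $\widehat\Sigma$. The dual decomposition has one vertex in each capping disc and one edge, oriented upwards, across each branch. Its integer $1$-cocycles are the $\ZZ$-valued solutions of the switch conditions.

A weight $w$ thus defines a class $\xi_w\in H^1(\widehat\Sigma;\ZZ)$, namely the algebraic intersection number with $C(w)$. Since a positive weight exists, every cocycle is a difference of two weights. Hence \emph{the classes $\xi_c$ of the curves $c$ of $\tau(X)$ generate $H^1(\widehat\Sigma;\ZZ)$}. Here and below we identify a curve with its weight.

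Up to flow isotopy, the transverse tori are the tori $S(c)$. The homology of $S(c)$ is generated by a fiber of $q$ and a lift of $c$. Their intersection numbers with $S(c')$ are $0$ and $\pm\xi_{c'}(c)$. So condition~4 of the theorem is equivalent to:
\begin{itemize}
\item[$4'$.] every curve of $\tau(X)$, viewed as a loop, is zero in $H_1(\widehat\Sigma;\QQ)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t.finite}]
\emph{$1\Leftrightarrow2$.} By Lemma~\ref{l.natural}, a topological equivalence of $X$ with itself acts on the weights by a permutation of the branches. Hence, by Theorem~\ref{t.main}, each global equivalence class is a union of finitely many flow isotopy classes.

\medskip\noindent
\emph{$2\Rightarrow4'$.} Let $c$ be a curve and $v$ a positive weight. By Lemma~\ref{l.refine}, for each $n\in\NN$, the components of $C(v+nc)$ are parallel to components of the multicurve of some fine surface. Infinitely many values of $n$ give the same multicurve $c_1\sqcup\dots\sqcup c_k$. For these values, write $v+nc=\sum a_i(n)c_i$ with $a_i(n)\in\NN$.

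Every sequence in $\NN^k$ has a subsequence which is non-decreasing in each coordinate. So there are $n<n'$ such that
$$(n'-n)\,c=\sum\bigl(a_i(n')-a_i(n)\bigr)c_i$$
with non-negative coefficients. The $c_i$ are disjoint, and a weight determines its multicurve, so $c$ is one of the $c_i$. Since $c$ is two-sided and disjoint from the others, $\xi_v(c)=\xi_{v+nc}(c)=0$. The classes of positive weights generate $H^1(\widehat\Sigma;\ZZ)$, and $4'$ follows.

\medskip\noindent
\emph{$4'\Rightarrow5$.} Let $F$ be a component of $\widehat\Sigma$. If $F$ is orientable, then all the curves of $\tau(X)$ in $F$ separate, so their classes $\xi_c$ vanish. Thus $H^1(F;\ZZ)=0$, and $F$ is a sphere.

Suppose that $F$ is not orientable, and let $c$ be a non-separating curve of $\tau(X)$ in $F$. If $F\setminus c$ were not orientable, we would have $H_2(F,c;\QQ)=0$, and $c$ would be non-zero in $H_1(F;\QQ)$. So $F\setminus c$ is orientable, and $\xi_c$ reduces modulo $2$ to the first Stiefel--Whitney class of $F$. The classes $\xi_c$ generate $H^1(F;\ZZ)$, and $H^1(F;\ZZ)\otimes\ZZ/2$ injects into $H^1(F;\ZZ/2)$. Therefore $H^1(F;\ZZ)$ has rank at most one, and $F$ is a projective plane or a Klein bottle. Finally, a curve which cuts a Klein bottle into two M\"obius bands is non-zero in rational homology.

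\medskip\noindent
\emph{$5\Rightarrow3$.} All the other two-sided simple closed curves in a Klein bottle are zero in rational homology, so $5$ implies $4'$. Suppose that a component $F$ contains infinitely many distinct curves $c_0,c_1,\dots$ of $\tau(X)$. Each class $\xi_{c_n}$ is zero or primitive, in a group of rank at most one. So we may assume that they are all equal to one class $\xi$. Then $c_n=c_0+\delta f_n$, where $f_n$ is an integer function on the finite set of capping discs of $F$, and $\delta$ is the coboundary.

The oscillation of $f_n$ tends to infinity. After passing to a subsequence, we can divide the discs into two non-empty sets, \emph{high} and \emph{low}, so that
$$\min_{\text{high}}f_n-\max_{\text{low}}f_n\longrightarrow+\infty.$$
Since the weights $c_n$ are non-negative, no branch has a high disc below it and a low disc above it. So the coboundary of the indicator function of the high discs is a non-zero weight. Let $d$ be a component of its multicurve. Every branch followed by $d$ has a low disc below it and a high disc above it.

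Pass to the covering of $F$ defined by $\ker\xi$. By $4'$, the curve $d$ lifts to a closed curve $\widetilde d$. The weight $c_0$ lifts to a coboundary $\delta g$, and $c_n$ lifts to $\delta(g+f_n)$. In each lifted branch, number the strands of $c_n$ in order by the half-integers lying between the values of $g+f_n$ below and above the branch. Strands which are joined at a switch receive the same number.

The function $g$ is bounded on the discs adjacent to $\widetilde d$. So, for large $n$, some half-integer occurs in every branch of $\widetilde d$. The strands with this number close up into a curve following $\widetilde d$. As $c_n$ is connected, we get $c_n=d$ for all large $n$, a contradiction. Hence $\tau(X)$ has finitely many curves, which is condition~3.

\medskip\noindent
\emph{$3\Rightarrow2$.} With finitely many curves, there are finitely many reduced multicurves.

\medskip
It remains to prove the uniqueness criterion. If the fine surface is unique, the proof of $2\Rightarrow4'$ shows that its multicurve contains every curve. Conversely, suppose that all the curves $c_1,\dots,c_k$ of $\tau(X)$ can be made simultaneously disjoint. Then every weight is a combination $\sum a_ic_i$ with $a_i\in\NN$, and its multicurve contains $a_i$ copies of $c_i$. If $v$ is positive, then $nv-c_i$ is a weight for large $n$. So $c_i$ occurs in $C(nv)$, and hence in $C(v)$. The only reduced multicurve with positive weight is therefore $c_1\sqcup\dots\sqcup c_k$.
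\end{proof}

\section{Anosov vector fields with a prescribed train track}
\label{s.examples}

In this last section we prove Proposition~\ref{p.sharp} and Theorem~\ref{t.realization}. We start from the totally periodic flows of Barbot and Fenley \cite{BF13,BF15}, whose construction we recall.

Let $F$ be a compact connected surface which retracts onto a four-valent graph $\Gamma$. Suppose that the components of $\partial F$ are marked \emph{in} or \emph{out}, each edge having one side of each kind. Suppose also that the edges have signs which alternate around each vertex. In particular, each boundary component follows an even number of edges. Barbot and Fenley define a vector field on a circle bundle over $F$. We call the result a \emph{block}. It has the following properties.
\begin{itemize}
\item The flow enters and exits according to the marks. The maximal invariant set consists of the fibers over the vertices, which are saddle periodic orbits.
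\item The annulus over an edge is transverse to the flow in its interior, and its two boundary orbits have opposite directions.
\item Each corner of $F$ at a vertex contains one separatrix, which is stable for an \emph{in} corner and unstable for an \emph{out} corner. The separatrices cut the entrance and exit boundaries along fibers, into open annuli $A_a$ and $A'_a$ indexed by the edges. The orbits entering through $A_a$ cross the annulus over $a$ and exit through $A'_a$.
\end{itemize}
Orient $F$ near each vertex so that the positive half-edges come just after the \emph{in} corners. Each edge reverses both this orientation and the direction of the fiber, so the block is orientable.

Glue finitely many blocks, exit tori to entrance tori, into a closed connected orientable manifold. Let $G$ be the directed graph whose vertices are the gluing tori, with an arrow from the torus of $A_a$ to the torus of $A'_a$ for each edge $a$.

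\begin{theorem}[Barbot, Fenley]
\label{t.BF}
Suppose that $G$ is strongly connected, and that no gluing map sends a fiber to a curve isotopic to a fiber. Then the vector fields on the blocks, and the gluing maps in their isotopy classes, can be chosen so that the resulting flow is a transitive Anosov flow.
\end{theorem}

Here and below, we need not distinguish between smooth and topological Anosov flows: by a theorem of Shannon \cite{Sh}, every transitive topological Anosov flow in dimension three is topologically equivalent to a smooth one.

For these flows, the core is the union of the fibers over the vertices. Indeed, these orbits meet no transverse torus, as in the proof of Lemma~\ref{l.free}, and all other orbits meet the gluing tori. So all their separatrices are free. The annuli over the edges lift to lozenges, one in each quadrant. Hence \emph{$\tau(X)$ is obtained from the graphs $\Gamma$ by replacing each vertex with a quadrilateral, whose sides are the four separatrices}. The gluing tori are scalloped, and their curves are parallel to the boundary components of the surfaces $F$.

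\begin{proof}[Proof of Proposition~\ref{p.sharp}]
\emph{Item 1.} Let $\Gamma$ have one vertex, one positive loop and one negative loop. This gives the block of Bonatti and Langevin. It has one entrance torus and one exit torus, and each component of $\partial F$ follows each loop once. Counting passages along the positive loop modulo $2$ defines a $\ZZ/2$-valued cohomology class on the block. It vanishes on the fiber and is non-zero on both boundary tori.

Glue the exit to the entrance by a map which preserves the class of the fiber modulo $2$, but not its isotopy class. Our cohomology class then extends to the closed manifold, and defines a double cover. In this cover, the preimage $T$ of the gluing torus is connected, and the core consists of two periodic orbits exchanged by the deck involution $\iota$.

Let $S$ be a fine surface of the cover. Since $T$ is scalloped, exactly one component of $S$ is flow isotopic to $T$ (Lemma~\ref{l.twins}). If $\iota(S)$ were flow isotopic to $S$, then $\iota$ followed by a flow isotopy would preserve $S$ and this component. It would therefore preserve the plug which the flow enters through this component, and the periodic orbit of this plug. But it exchanges the two orbits.

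\medskip\noindent
\emph{Item 2.} Let $\Gamma$ have two vertices, with separatrices $s_1,u_1,s_2,u_2$ and $s'_1,u'_1,s'_2,u'_2$ in cyclic order. We name a half-edge by the two adjacent separatrices. Two positive loops join $s_1u_1$ to $s_2u_2$, and $s'_1u'_1$ to $s'_2u'_2$. Two negative edges join $u_2s_1$ to $u'_2s'_1$, and $u_1s_2$ to $u'_1s'_2$. The block has one entrance torus and one exit torus. Glue $n$ copies of it in a cycle, using Theorem~\ref{t.BF}.

The track of each block has the two following curves, given by their successive separatrices:
$$c=(s_1,s_2,u'_1,u'_2),\qquad c'=(s_1,u_2,u'_2,s'_1).$$
The curve $c$ separates the two vertices. With the two boundary curves, it satisfies the conditions of item~3 of Theorem~\ref{t.main} in this block. The curve $c'$ crosses some ties twice in the same direction, so it does not separate. By Lemma~\ref{l.refine}, $c'$ and the two boundary curves belong to a multicurve satisfying the same conditions. This multicurve separates the vertices, so it has $k\geq2$ components besides the boundary curves.

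The conditions are checked separately on each component of $\tau(X)$. Using the second multicurve in $j$ blocks and the first one in the others, we get a fine surface with $2n+j(k-1)$ components, for each $j=0,\dots,n$. This is the total number of entrance tori of the plugs, so it is an invariant of piecewise topological equivalence.
\end{proof}

To pass from these tracks to arbitrary ones, we remove branches by surgery. Let $\gamma$ be a periodic orbit with positive multipliers of a transitive Anosov vector field $X$. Fried's surgery \cite{Fr,Sh} produces a transitive Anosov vector field $X'$ on a manifold $M'$ obtained by a non-trivial Dehn surgery on $\gamma$. There is a periodic orbit $\gamma'$ of $X'$ such that $M\setminus\gamma$ and $M'\setminus\gamma'$ are identified, together with their oriented orbits and their weak foliations.

\begin{lemma}
\label{l.surgery}
If $\gamma$ is not in $\Core(X)$, then $\gamma'$ is in $\Core(X')$, and $\tau(X')$ is the part of $\tau(X)$ covered by the curves of the transverse tori disjoint from $\gamma$.
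\end{lemma}

\begin{proof}
Let $W$ be the common exterior of $\gamma$ and $\gamma'$. By Poincar\'e duality, the kernel of $H_1(\partial W;\QQ)\to H_1(W;\QQ)$ is a line. A transverse torus meeting $\gamma$ does so always with the same sign, so this line is spanned by the meridian of $\gamma$. If a torus transverse to $X'$ met $\gamma'$, the line would also contain the meridian of $\gamma'$. This is impossible, since the surgery is non-trivial.

So, up to the smoothing of Lemma~\ref{l.natural}, the transverse tori of $X'$ are those of $X$ which miss $\gamma$. They have the same closed leaves, in the same separatrices, and the annuli between these leaves join the same quadrants. These data determine the track.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.realization}]
Let $\tau$ be the given track, with its bivalent switches erased.

\medskip\noindent
\emph{Step 1. A block containing $\tau$.} At each switch, add a \emph{spare} half-edge between the lower and upper ones. Declare the large and spare half-edges positive, and the other two negative. Mark the corners alternately, the one between the large and lower half-edges being \emph{in}.

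On each branch, including those which are circles, insert two or three new vertices. At each of them, attach two spare half-edges on the same side of the branch, and use each side at least once. Mark the corners so that the lower side of every piece of the branch is \emph{in}. The sign has to change at each new vertex, and we choose between two and three vertices so as to match the signs at the two ends.

Each vertex has two half-edges of each sign, and those which are not spare are already paired by sign. So each component of $\tau$ has an even number, at least two, of spare half-edges of each sign. Pair them by sign into \emph{spare edges}, so that the resulting graph $\Gamma$ is connected, and thicken $\Gamma$ respecting the marks.

Every component of $\partial F$ runs along a spare edge, since spare edges are attached to both sides of every branch of $\tau$. If we delete from the track of this block the spare edges and the separatrices adjacent to them, what remains is $\tau$ with some bivalent switches.

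\medskip\noindent
\emph{Step 2. A closed manifold.} Take $2n$ blocks in cyclic order, alternately equal to the block above and to the block with the marks exchanged. Glue the corresponding boundary tori of consecutive blocks. Let $G'$ be obtained from $G$ by deleting the non-spare edges of the first block.

Since $F$ is connected, so is the bipartite graph formed by its boundary components and its edges. Hence, for large $n$, every exit torus of the first block is joined to every entrance torus of that block by a directed path through the other blocks. Each of these tori is adjacent to a spare edge of the first block. So $G'$ is strongly connected, and so is $G$. Let $X$ be given by Theorem~\ref{t.BF}.

\medskip\noindent
\emph{Step 3. A periodic orbit which uses exactly the edges of $G'$.} For consecutive arrows $a,b$ of $G$, the annuli $A'_a$ and $A_b$ have different slopes. Their intersection is a non-empty union of rectangles with stable and unstable sides. The flow maps each unstable arc crossing $A_b$ onto a whole unstable leaf of $A'_b$, which spirals towards both boundary leaves. The symmetric statement holds for stable arcs. So, if $c$ follows $b$, the image of a rectangle of $A'_a\cap A_b$ crosses each rectangle of $A'_b\cap A_c$ infinitely many times in a Markovian way.

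Every closed path in $G$ is therefore followed by a horseshoe of orbits. A horseshoe contains periodic orbits with positive multipliers, for example one with code $0011$. Taking a closed path in $G'$ through all its arrows, we get the required orbit $\gamma$.

\medskip\noindent
\emph{Step 4. Surgery.} If a curve of a transverse torus $T$ follows an edge of $G'$, then the trace of a sheet of $T$ contains the corresponding lozenge, and $T$ meets $\gamma$.

For the converse, apply Proposition~\ref{p.bundle} with the union of the gluing tori as $S_0$. The annuli $A_a$ and $A'_a$ are covered by the tiles of $a$ and of the adjacent separatrices. So $\gamma$ meets only the boxes of the edges of $G'$ and of the separatrices adjacent to them. Hence $S(c)$ misses $\gamma$ for every curve $c$ of the subtrack $\tau$. Since $\tau$ has a positive weight, these curves cover $\tau$. By Lemma~\ref{l.surgery}, surgery on $\gamma$ gives a transitive Anosov vector field whose track is $\tau$, up to bivalent switches.
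\end{proof}

\end{document}
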